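\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def \de {\partial}
\def \e {\varepsilon}
\def \R {\mathbb{R}}
\def \SN {S^{N-1}}
\def \SNp {S^{N-1}_+}
\def \Sw {\Sigma_\omega}
\def \cA {\mathcal{A}}
\def \cB {\mathcal{B}}
\def \cD {\mathcal{D}}
\def \cN {\mathcal{N}}
\def \E {\mathbb{E}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{statA}{Statement A [Theorem 3.3 in \cite{PT}]}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable and borderline isoperimetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which isoperimetric cones of $\R^N$, $N\geq3$, remain isoperimetric under small perturbations. For a cone spanned by a $C^1$ domain of the sphere, this happens if and only if the first nontrivial Neumann eigenvalue of the domain is larger than $N-1$. We also give a necessary and sufficient condition for Lipschitz cones. In every dimension we construct an isoperimetric cone, with real analytic section, for which the eigenvalue equals $N-1$. Hence the class of isoperimetric cones is not open, which settles a question arising from the work of Pacella and Tralli. Finally, every isoperimetric cone lies in a half-space and becomes stable after an arbitrarily small contraction.
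\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper concerns the relative isoperimetric problem in cones considered by Pacella and Tralli in \cite{PT}, and its behaviour when the cone is perturbed.

Let $N\geq 3$ and put $n=N-1$. For an open set $\omega\subset\SN$ with $0<|\omega|<|\SN|$ we write
$$\Sw=\{r\theta\,:\,\theta\in\omega,\ r>0\},\qquad S_{\omega,R}=\Sw\cap B_R,\qquad V_\omega=|S_{\omega,1}|,\qquad c_\omega=NV_\omega^{1/N},$$
and we denote by $P_\omega$ the perimeter relative to $\Sw$. Unless otherwise stated, $\omega$ is connected and has Lipschitz boundary. We say that \emph{sectors minimize} in $\Sw$ if
\begin{equation}\label{iso}
P_\omega(E)\geq c_\omega|E|^{n/N}\qquad\mbox{for all }E\subset\Sw\mbox{ with }0<|E|<\infty.
\end{equation}
The cone is \emph{isoperimetric} if, in addition, the sectors $S_{\omega,R}$ are the only cases of equality, up to null sets. Thus sectors minimize in a half-space, but a half-space is not isoperimetric.

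Convex cones containing no lines are isoperimetric \cite{LP,FI}. Let $\Pi_+(\eta,r)$ be the class of domains which are compactly contained in $\{\theta_N>\eta\}$, $\eta>0$, and satisfy the interior and exterior ball conditions with radius $r$. Baer and Figalli \cite{BF} proved that a domain of this class which is close to a convex one spans an isoperimetric cone. The following extension was stated in \cite{PT}.

\begin{statA}
If $\omega\in\Pi_+(\eta,r)$ spans an isoperimetric cone, then so does every $\omega'\in\Pi_+(\eta,r)$ whose boundary is close enough to $\de\omega$ in the Hausdorff distance.
\end{statA}

It was deduced from \cite[Theorem 1.1]{PT}, according to which a strictly starshaped constant mean curvature hypersurface meeting such a cone orthogonally bounds a sector. In \cite{PT2} Pacella and Tralli showed that the Minkowski formula behind that theorem lacks a boundary term. They proved the rigidity under a sign condition on this term, and observed that their proof of Statement A does not work without it. To our knowledge, Statement A has remained undecided. In the negative direction, Iacopetti, Pacella and Weth \cite{IPW} proved that sectors do not minimize if $\lambda_1(\omega)<N-1$, where $\lambda_1(\omega)$ is the first nontrivial Neumann eigenvalue of $\omega$.

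We find the exact range of validity of Statement A, for a larger class of cones and of perturbations.

\begin{definition}
Let $L\geq1$. An open set $\omega'\subset\SN$ is \emph{$L$-close} to $\omega$ if there is a homeomorphism $\Psi:\omega\to\omega'$ such that $\Psi$ and $\Psi^{-1}$ are locally $L$-Lipschitz. The cone $\Sw$ is \emph{stable} if, for some $L>1$, every $\omega'$ which is $L$-close to $\omega$ spans an isoperimetric cone.
\end{definition}

In $\Pi_+(\eta,r)$, Hausdorff convergence of the boundaries implies $L$-closeness with $L\to1$ (see \cite[Section 2.2]{BF}). So the conclusion of Statement A holds for stable cones. To account for sets escaping to infinity we introduce
$$c_\infty(\omega)=\lim_{R\to\infty}\inf\left\{P_\omega(E)|E|^{-n/N}\,:\,E\subset\Sw\smallsetminus B_R,\ 0<|E|\leq1\right\}.$$

\begin{theorem}\label{main}
Let $\Sw$ be an isoperimetric cone. The following are equivalent:
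\begin{itemize}
\item[(i)] $\Sw$ is stable;
\item[(ii)] $\lambda_1(\omega)>N-1$ and $c_\infty(\omega)>c_\omega$;
\item[(iii)] there is $\gamma>0$ such that $P_\omega(E)-P_\omega(S_{\omega,1})\geq\gamma|E\Delta S_{\omega,1}|^2$ for all $E\subset\Sw$ with $|E|=V_\omega$.
\end{itemize}
If they fail, there is a smooth flow which moves $\omega$, for all small positive times, to domains in whose cones sectors do not minimize.

If $\de\omega$ is of class $C^1$, then $c_\infty(\omega)>c_\omega$ always holds. In this case $\Sw$ is stable if and only if $\lambda_1(\omega)>N-1$.
\end{theorem}

For convex cones without lines, (iii) is the theorem of Figalli and Indrei \cite{FI}, so the result of \cite{BF} is recovered. For smooth cones, Statement A now depends on whether an isoperimetric cone can have $\lambda_1(\omega)=N-1$. We show that it can. Write $x=(x',x_N)$, $\SNp=\SN\cap\{x_N>0\}$, and
$$h_s(x')=|x'|-s\,\frac{x_1^2}{|x'|},\qquad \omega_{\e,s}=\SN\cap\{x_N>\e h_s(x')\},\qquad s_*=\frac{N+1}{2N-1}.$$
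For $\e>0$ and $s<1$ these are real analytic domains with closure in $\SNp$.

\begin{theorem}\label{example}
Let $N\geq3$. There are $\e_0,\delta>0$ and a smooth function $s(\e)$, with $s(0)=s_*$ and $|s(\e)-s_*|<\delta$, such that the following holds for $0<\e<\e_0$ and $|s-s_*|<\delta$.
\begin{itemize}
\item[(a)] If $s\leq s(\e)$, the cone spanned by $\omega_{\e,s}$ is isoperimetric. Moreover $\lambda_1(\omega_{\e,s(\e)})=N-1$.
\item[(b)] If $s>s(\e)$, then $\lambda_1(\omega_{\e,s})<N-1$ and there are exactly two minimizers of the relative perimeter for each volume. They are not sectors. Their relative boundaries are smooth and strictly starshaped, have constant mean curvature, and meet the cone orthogonally.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(c)] There are real analytic domains $\omega$, with $\overline\omega\subset\SNp$ and arbitrarily close to $\SNp$, such that $\lambda_1(\omega)>N-1$ but sectors do not minimize in $\Sw$.
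\end{itemize}
\end{theorem}

For fixed $\e$, the domains $\omega_{\e,s}$ with $s$ near $s(\e)$ lie in one class $\Pi_+(\eta,r)$. Hence Statement A is false in every dimension $N\geq3$. Part (b) also gives counterexamples to \cite[Theorem 1.1]{PT} which are global minimizers. Part (c) shows that the isoperimetric property cannot be read from $\lambda_1(\omega)$ alone. We obtain only a variational description of that property (Proposition \ref{mu}), not a geometric one.

Unlike \cite{BF,PT}, Theorem \ref{main} does not assume that $\omega$ lies in a hemisphere. The reason is that this is automatic.

\begin{theorem}\label{half}
Let $\omega$ be any open set with $0<|\omega|<|\SN|$, and let $b=|\omega|^{-1}\int_\omega\theta\,{\rm d}\theta$. If sectors minimize in $\Sw$, then $\langle\theta,b\rangle>0$ on $\omega$. If $\Sw$ is isoperimetric, then $\langle\theta,b\rangle>0$ on $\overline\omega$.
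\end{theorem}

Our last result shows that unstable cones are exceptional. For $t\geq0$ let $\Phi_t$ be the map of $\overline{\SNp}$ which moves points along meridians and sends each cap centered at $e_N$ to the concentric cap with $e^{-t}$ times its measure.

\begin{theorem}\label{flow}
For every $\omega\subset\SNp$ there is $T\in[0,\infty)$ with the following properties. The cone spanned by $\Phi_t(\omega)$ is stable for $t>T$; sectors minimize in it for $t=T$; and they do not minimize for $0\leq t<T$.

Consequently, for any $\omega$, sectors minimize in $\Sw$ if and only if for every $L>1$ some domain $L$-close to $\omega$ spans a stable cone.
\end{theorem}

The proofs of Theorems \ref{main} and \ref{flow} use no regularity theory for minimizers. We write the isoperimetric deficit as the difference of two integrals with nonnegative integrands. This decomposition comes from Fusco and Julin \cite{FJ}; see \cite{CPP} for convex cones. The infimum of the quotient of the two integrals can then be perturbed in the way Holley and Stroock \cite{HS} perturb logarithmic Sobolev inequalities. Near the sector we prove a version of Fuglede's estimate \cite{Fu} for arbitrary sets by slicing along rays, a tool also used in \cite[Section 6]{CGPRS}. That sufficiently narrow cones are isoperimetric is known, for smooth closed links, from the comparison of isoperimetric profiles \cite{MR,Mo}; we give a direct proof that $T<\infty$. Theorem \ref{example} uses a Lyapunov--Schmidt reduction of the kind familiar for constant mean curvature spheres \cite{Ye}.

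The paper is organized as follows. Section \ref{sec2} contains the proof of Theorem \ref{half}, the properties of $\Phi_t$ and two compactness lemmas. In Section \ref{sec3} we introduce a nonlinear analogue of $\lambda_1(\omega)$ and prove Theorems \ref{main} and \ref{flow}. Section \ref{sec4} is devoted to Theorem \ref{example}.

\section{Half-spaces, contractions and compactness}\label{sec2}

We begin by testing \eqref{iso} on balls which are not centered at the vertex.

\begin{proof}[Proof of Theorem \ref{half}]
Fix $y\in\overline{\Sw}$, $y\neq0$, and let $v(R)=|\Sw\cap B_R(y)|>0$. For a.e. $R$ we have $v'(R)=P_\omega(\Sw\cap B_R(y))\geq c_\omega v(R)^{n/N}$. Therefore
$$f(R)=v(R)^{1/N}-V_\omega^{1/N}R$$
is nondecreasing, and $f(0^+)=0$. For large $R$ the ball $B_R(y)$ has radial function $R+\langle y,\theta\rangle+O(1/R)$, so that $v(R)=V_\omega R^N+NV_\omega\langle y,b\rangle R^n+O(R^{n-1})$. Letting $R\to\infty$ we obtain
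$$0\leq f(R)\leq V_\omega^{1/N}\langle y,b\rangle\qquad\mbox{for all }R>0.$$
If $y\in\Sw$, then $f(R)=(|B_1|^{1/N}-V_\omega^{1/N})R>0$ for small $R$. This proves the first claim. If $y\in\de\Sw$ and $\langle y,b\rangle=0$, then $f\equiv0$. Hence $\Sw\cap B_R(y)$ gives equality in \eqref{iso} for a.e. $R$. For $R<|y|$ this set is not a sector, so $\Sw$ is not isoperimetric.
\end{proof}

We now fix some notation. Let $E\subset\Sw$ have finite measure and finite relative perimeter. We denote by $\de^*E$ the part of its reduced boundary inside $\Sw$. At $x=r\theta$ we split the outer normal as $\nu=\nu_r\theta+\nu_\theta$ with $\nu_\theta\perp\theta$, and we put
$$\cA(E)=\int_{\de^*E}\nu_r^-,\qquad\cB(E)=\int_{\de^*E}|\nu_\theta|^2.$$

We use the standard slicing results \cite[Section 3.11]{AFP} in polar coordinates. For a.e. $\theta$, the set $E^\theta=\{r:r\theta\in E\}$ is equivalent to a locally finite union of separated intervals of $(0,\infty)$. For Borel $\chi\geq0$, the integral $\int_{\de^*E}\chi(r)\nu_r^+$ equals the integral over $\omega$ of $\sum\chi(\rho)\rho^n$, where $\rho$ runs over the right endpoints of $E^\theta$. The same holds for $\nu_r^-$ and the left endpoints. In particular, with $E_r=\{\theta:r\theta\in E\}$,
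\begin{align}
\int_{\de^*E}\chi(r)\nu_r&=\int_E\Big(\chi'(r)+\frac nr\chi(r)\Big)\quad\mbox{for bounded Lipschitz }\chi,\label{div}\\
r^n|E_r|&\leq P(E;\Sw\smallsetminus B_r)\quad\mbox{for a.e. }r.\label{exit}
\end{align}
If $p(r)$ is the perimeter of $E_r$ relative to $\omega$, then
\begin{equation}\label{slices}
\int_0^\infty\chi(r)r^{n-1}p(r)\,{\rm d}r=\int_{\de^*E}\chi(r)|\nu_\theta|,\qquad \min\{|E_r|,|\omega\smallsetminus E_r|\}^{\frac{n-1}n}\leq Cp(r).
\end{equation}
The last inequality is the relative isoperimetric inequality in $\omega$.

Let $\varphi$ be the distance from $e_N$ on the sphere. The maps $\Phi_t$ form the flow of the vector field
$$X=-a(\varphi)\,\de_\varphi,\qquad a(\varphi)=(\sin\varphi)^{1-n}\int_0^\varphi(\sin\tau)^{n-1}{\rm d}\tau,$$
which is smooth on $\SN\smallsetminus\{-e_N\}$. In particular they are also defined for small negative $t$.

\begin{lemma}\label{contr}
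For $t>0$ the map $\Phi_t$ has constant Jacobian $e^{-t}$, and $\kappa_t:=\max_{\overline{\SNp}}|D\Phi_t|<1$. Moreover $\kappa_t\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The tensor $-\nabla X$ is symmetric. Its eigenvalues are $a\cot\varphi$, with multiplicity $n-1$, and $a'=1-(n-1)a\cot\varphi$. Hence $\dive X=-1$. Since $\cos\varphi\int_0^\varphi\sin^{n-1}\leq\frac1n\sin^n\varphi$, we have $0\leq a\cot\varphi\leq\frac1n\leq a'$ on $[0,\frac\pi2]$. Therefore
$$|D\Phi_t(\theta)|\leq\exp\Big(-\int_0^t(a\cot)\big(\varphi(\Phi_\tau(\theta))\big)\,{\rm d}\tau\Big).$$
The function $a\cot$ is continuous and positive on $[0,\frac\pi2)$. Given $\tau_0>0$, all the maps $\Phi_\tau$ with $\tau\geq\tau_0$ send $\overline{\SNp}$ into a fixed smaller cap. Both claims on $\kappa_t$ follow.
\end{proof}

Let $\omega\subset\SNp$, $t>0$ and $\omega_t=\Phi_t(\omega)$. Let $F\subset\Sigma_{\omega_t}$ be the image of $E\subset\Sw$ under $r\theta\mapsto r\Phi_t(\theta)$. By Lemma \ref{contr} and the change of variables for perimeters \cite[Proposition 17.1]{Ma},
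\begin{gather}
c_{\omega_t}|F|^{n/N}=e^{-t}c_\omega|E|^{n/N},\label{vol}\\
P_{\omega_t}(F)\geq e^{-t}\!\int_{\de^*E}\!\sqrt{\nu_r^2+\kappa_t^{-2}|\nu_\theta|^2},\qquad
P_\omega(E)\leq e^{t}\!\int_{\de^*F}\!\sqrt{\nu_r^2+\kappa_t^{2}|\nu_\theta|^2}.\label{per}
\end{gather}

\begin{lemma}\label{radial}
If $|E_k|=V_\omega$, $\limsup P_\omega(E_k)\leq|\omega|$ and $\cB(E_k)\to0$, then $E_k\to S_{\omega,1}$ in $L^1$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $\int_{\de^*E_k}|\nu_\theta|\to0$. By \eqref{exit} there is $R$, independent of $k$, such that $|(E_k)_r|\leq|\omega|/2$ for $r>R$. Then \eqref{exit} and \eqref{slices} give
$$|E_k\smallsetminus B_R|\leq P_\omega(E_k)^{1/n}\int_R^\infty r^{n-1}|(E_k)_r|^{\frac{n-1}n}{\rm d}r\leq C\int_{\de^*E_k}|\nu_\theta|\to0.$$
So every subsequence has a further subsequence converging in $L^1$ to a set $E$ with $|E|=V_\omega$, $P_\omega(E)\leq|\omega|$ and $\nu_\theta=0$. By \eqref{slices}, almost every slice $E_r$ is empty or equal to $\omega$. By \eqref{exit}, the second case requires $r\leq1$. Hence $E=S_{\omega,1}$.
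\end{proof}

The next lemma is standard; compare \cite[Section 3]{RR}.

\begin{lemma}\label{cc}
Let $\Lambda=\inf P_\omega(E)|E|^{-n/N}$.
\begin{itemize}
\item[(a)] If $\Lambda<c_\infty(\omega)$, every minimizing sequence with fixed volume has a subsequence converging in $L^1$ to a minimizer.
\item[(b)] If $\de\omega$ is of class $C^1$, then $c_\infty(\omega)\geq c_{\SNp}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume that $|E_k|=1$ and $E_k\to E$ in $L^1_{\rm loc}$. Put $v=|E|$. Given $R$, cut $E_k$ along a sphere of radius between $R$ and $2R$ on which its trace has area at most $1/R$. Adding the perimeters of the two pieces, and letting $k\to\infty$ and then $R\to\infty$, we get
$$\Lambda\geq\Lambda v^{n/N}+c_\infty(\omega)(1-v)^{n/N}\geq\Lambda v+c_\infty(\omega)(1-v).$$
Thus $v=1$, and $E$ is a minimizer by lower semicontinuity.

(b) Fix $\delta>0$. Cover $\overline\omega$ by finitely many small open sets, over each of which the cone can be flattened into a half-space by an almost isometric homogeneous diffeomorphism. Let $\chi_j$ be a subordinate partition of unity, extended to be homogeneous of degree $0$. For $E\subset\Sw\smallsetminus B_R$, the Sobolev inequality in a half-space gives
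$$(1-\delta)c_{\SNp}|E|^{n/N}\leq(1-\delta)c_{\SNp}\sum_j\|\chi_j1_E\|_{N/n}\leq\sum_j\int_{\Sw}|D(\chi_j1_E)|\leq P_\omega(E)+\frac{C_\delta}R|E|.$$
Since $|E|\leq|E|^{n/N}$ for $|E|\leq 1$, we conclude by letting $R\to\infty$ and $\delta\to0$.
\end{proof}

\section{Isoperimetric cones and a nonlinear eigenvalue}\label{sec3}

For any open $\omega$, and any $E\subset\Sw$ of finite positive measure and finite relative perimeter, we set
$$\cN(E)=\int_{\de^*E}(1-\nu_r),\qquad\cD(E)=\min_{R>0}\int_{E\Delta S_{\omega,R}}\Big|\frac1R-\frac1{|x|}\Big|\,{\rm d}x.$$
The last integral equals $|E|/R+V_\omega R^n/n-\int_E|x|^{-1}$, which is least when $|S_{\omega,R}|=|E|$. Together with \eqref{div} this gives
\begin{equation}\label{ND}
n\cD(E)=c_\omega|E|^{n/N}-\int_{\de^*E}\nu_r,\qquad \cN(E)-n\cD(E)=P_\omega(E)-c_\omega|E|^{n/N}.
\end{equation}
Both $\cN$ and $\cD$ are homogeneous of degree $n$ under dilations, and $\cD$ vanishes only on sectors. Since $1-|\nu_r|\geq\frac12|\nu_\theta|^2$, we also have
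\begin{equation}\label{NAB}
\cN(E)\geq2\cA(E)+\tfrac12\cB(E).
\end{equation}

Suppose that $|E|=V_\omega$. Then $\cD(E)\leq|\omega|/n$ by \eqref{div} and \eqref{ND}. Separating the shell $\{||x|-1|<\delta\}$ from its complement, we get $|E\Delta S_{\omega,1}|\leq C\delta+C\cD(E)/\delta$ for $\delta\leq\frac12$. Hence
\begin{equation}\label{asym}
|E\Delta S_{\omega,1}|^2\leq C\cD(E).
\end{equation}
Conversely, if $|E_k|=V_\omega$ and $E_k\to S_{\omega,1}$ in $L^1$, then $\cD(E_k)\to0$, because $|x|^{-1}$ is locally integrable.

\begin{definition}
We put $\mu(\omega)=\inf\{\cN(E)/\cD(E)\,:\,\cD(E)>0\}$.
\end{definition}

\begin{proposition}\label{mu}
The following hold, where in {\rm (a)} and {\rm (c)} the sets are only assumed to be open.
\begin{itemize}
\item[(a)] Sectors minimize in $\Sw$ if and only if $\mu(\omega)\geq n$. If $\mu(\omega)>n$, then $\Sw$ is isoperimetric and satisfies {\rm (iii)} of Theorem \ref{main}.
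\item[(b)] $\mu(\omega)\leq\lambda_1(\omega)$.
\item[(c)] If $\omega'$ is $L$-close to $\omega$, then $\mu(\omega')\geq L^{-2N}\mu(\omega)$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (a) follows from \eqref{ND} and \eqref{asym}. For (b), let $\phi$ be Lipschitz with $\int_\omega\phi=0$, and let $E=\{r<1+t\phi(\theta)\}$. As $t\to0$ we have $|E|=V_\omega+O(t^2)$ and
\begin{equation}\label{lin}
\cN(E)=\frac{t^2}2\int_\omega|\nabla\phi|^2+o(t^2),\qquad\cD(E)=\frac{t^2}2\int_\omega\phi^2+o(t^2).
\end{equation}
Since Lipschitz functions are dense in $H^1(\omega)$, (b) follows.

For (c), extend $\Psi$ by $\Psi(r\theta)=r\Psi(\theta)$. Its Jacobian lies between $L^{-n}$ and $L^n$. Take $E'\subset\Sigma_{\omega'}$ and put $E=\Psi^{-1}(E')$. Changing variables for each fixed $R$, we get $\cD(E')\leq L^n\cD(E)$.

Choose locally Lipschitz functions $f_j:\Sigma_{\omega'}\to[0,1]$ with $f_j\to1_{E'}$ in $L^1$ and $\int|\nabla f_j|\to P_{\omega'}(E')$, and let $g_j=f_j\circ\Psi$. The composition preserves the radial derivative, and multiplies the length of the angular gradient by at most $L$. For all real $\alpha,\beta$ we have
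$$\sqrt{\alpha^2+L^2\beta^2}+\alpha\leq L^2\big(\sqrt{\alpha^2+\beta^2}+\alpha\big).$$
This is clear for $\alpha\geq0$; for $\alpha<0$ write the left-hand side as $L^2\beta^2/(\sqrt{\alpha^2+L^2\beta^2}+|\alpha|)$. As both sides are nonnegative,
$$\int_{\Sw}\big(|\nabla g_j|+\de_rg_j\big)\leq L^{n+2}\int_{\Sigma_{\omega'}}\big(|\nabla f_j|+\de_rf_j\big).$$
Now $\int\de_rf_j=-n\int f_j/r$, and the same holds for $g_j$. Letting $j\to\infty$, lower semicontinuity and \eqref{div} give $\cN(E)\leq L^{n+2}\cN(E')$. Hence $\cN(E')\geq L^{-2n-2}\mu(\omega)\cD(E')$.
\end{proof}

The main estimate of this section describes the quotient $\cN/\cD$ near the sector.

\begin{lemma}\label{local}
Let $|E_k|=V_\omega$, $0<\cD(E_k)\to0$ and $\cN(E_k)\leq C\cD(E_k)$. Then
$$\cD(E_k)\leq\frac{\cA(E_k)}n+\frac{\cB(E_k)}{2\lambda_1(\omega)}+o(\cD(E_k)).$$
\end{lemma}
\begin{proof}
We omit the index $k$ and write $S=S_{\omega,1}$, $\sigma=\sqrt{\cD(E)}$ and $m(r)=|(E\Delta S)_r|$. Thus
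\begin{equation}\label{Dm}
\sigma^2=\int_0^\infty|r-1|r^{n-1}m(r)\,{\rm d}r,
\end{equation}
and $\cA,\cB\leq C\sigma^2$ by \eqref{NAB}. By \eqref{ND} and \eqref{asym}, $E\to S$ in $L^1$ and $P_\omega(E)\to P_\omega(S)$. Hence the perimeter measures of $E$ converge to that of $S$ when tested on bounded continuous functions in $\Sw$. We split \eqref{Dm} into three parts. The constants $C$ below do not depend on the parameter $M$.

\smallskip
\noindent{\it Step I: the tails.} Let $\zeta(r)=\min\{|r-1|,1\}$. Then $|(\zeta^2)'|+n\zeta^2/r\leq C|1-1/r|$. Applying \eqref{div} with $\chi=\zeta^2$ to $E$ and to $S$, and using $\zeta(1)=0$, we find
\begin{equation}\label{zeta}
\int_{\de^*E}\zeta^2\leq\cN(E)+\int_{\de^*E}\zeta^2\nu_r\leq C\sigma^2.
\end{equation}
By \eqref{slices} and the Cauchy--Schwarz inequality,
\begin{equation}\label{zp}
\int_0^\infty\zeta(r)r^{n-1}p(r)\,{\rm d}r\leq C\sigma\cB^{1/2}\leq C\sigma^2.
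\end{equation}

For $1\leq M\leq1/(4\sigma)$ let $T_M=\{r>\frac12\,:\,|r-1|>M\sigma\}$. We claim that $r^nm(r)\leq CM^{-2}$ a.e. on $T_M$. For $r>1$ this follows from \eqref{exit} and \eqref{zeta}. For $r<1$, consider a ray with $r\theta\notin E$. Either $E^\theta$ has an endpoint in $(\frac14,r]$, or $E^\theta$ misses $(\frac14,\frac12)$. The rays of the first kind have measure at most $CM^{-2}$ by \eqref{zeta}. Those of the second kind have measure at most $C\sigma^2\leq CM^{-2}$ by \eqref{Dm}. This proves the claim.

If $M$ exceeds a suitable constant $M_0$, then $m\leq|\omega|/2$ on $T_M$, and \eqref{slices} gives
$$r^nm=(r^nm)^{1/n}\,r^{n-1}m^{\frac{n-1}n}\leq CM^{-2/n}r^{n-1}p\qquad\mbox{on }T_M.$$
Since $|r-1|/r\leq2\zeta$ for $r>\frac12$, we conclude from \eqref{zp} that
\begin{equation}\label{tail}
\int_{T_M}|r-1|r^{n-1}m\,{\rm d}r\leq CM^{-2/n}\sigma^2\qquad\mbox{for }M_0\leq M\leq\frac1{4\sigma}.
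\end{equation}

\smallskip
\noindent{\it Step II: near the vertex.} By \eqref{tail} with $M=1/(4\sigma)$, the rays for which $E^\theta$ misses $(\frac12,\frac34)$ have measure $o(\sigma^2)$. On any other ray, the set $(0,\frac12)\smallsetminus E^\theta$ is empty or lies in $(0,\rho]$ for a left endpoint $\rho$ of $E^\theta$. In the latter case the ray contributes at most $\rho^n/n$ to the integral below. Therefore
\begin{equation}\label{vertex}
\int_0^{1/2}|r-1|r^{n-1}m\,{\rm d}r\leq\frac{\cA}n+o(\sigma^2).
\end{equation}

\smallskip
\noindent{\it Step III: near the unit sphere.} Fix $M\geq M_0$, let $I=(1-M\sigma,1+M\sigma)$, and define
$$v_k(\theta)=\frac1\sigma\int_I(1_E-1_S)(r\theta)\,{\rm d}r\in[-M,M].$$
Outside a set of rays of measure at most $C\cA\leq C\sigma^2$, the set $E^\theta$ has no left endpoint in $I$. On these rays $E^\theta\cap I=(1-M\sigma,1+\sigma v_k(\theta))$. Hence
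\begin{equation}\label{shell}
\int_I|r-1|r^{n-1}m\,{\rm d}r=\frac{\sigma^2}2\int_\omega v_k^2+o(\sigma^2).
\end{equation}
By \eqref{Dm}, the part of $E\Delta S$ where $r\notin I$ has volume at most $C\sigma/M$. Since $|E|=|S|$, it follows that $|\int_\omega v_k|\leq C/M+o(1)$.

For a $C^1$ tangent vector field $Y$ with compact support in $\omega$ we have
$$\Big|\int_\omega v_k\dive Y\Big|=\frac1\sigma\Big|\int_{\de^*E\cap\{r\in I\}}r^{1-n}\langle Y(\theta),\nu_\theta\rangle\Big|\leq(1+o(1))\Big(\frac{\cB}{\sigma^2}\int_{\de^*E}|Y(\theta)|^2\Big)^{1/2}.$$
Thus $v_k$ is bounded in $BV(\omega)\cap L^\infty(\omega)$. Every subsequence has a further subsequence along which $v_k\to v$ in $L^2$ and $\cB/\sigma^2\to\beta$. In the limit, $|\int_\omega v\dive Y|\leq\beta^{1/2}\|Y\|_{L^2(\omega)}$. So $v\in H^1(\omega)$ and $\int_\omega|\nabla v|^2\leq\beta$, whence
$$\int_\omega v^2\leq\frac{\beta}{\lambda_1(\omega)}+\frac C{M^2}.$$
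Adding \eqref{tail}, \eqref{vertex} and \eqref{shell}, we obtain
$$\limsup_{k\to\infty}\frac1{\sigma^2}\Big(\sigma^2-\frac\cA n-\frac{\cB}{2\lambda_1(\omega)}\Big)\leq CM^{-2/n}.$$
As $M$ is arbitrary, the lemma is proved.
\end{proof}

\begin{proposition}\label{gap}
Assume that sectors minimize in $\Sw$, that $\lambda_1(\omega)>n$, and that every minimizing sequence with volume $V_\omega$ converges to $S_{\omega,1}$ in $L^1$. Then $\mu(\omega)>n$.
\end{proposition}
\begin{proof}
Otherwise $\mu(\omega)=n$, and there are sets with $|E_k|=V_\omega$ and $\cN(E_k)/\cD(E_k)\to n$. Since $\cD(E_k)$ is bounded, \eqref{ND} shows that they form a minimizing sequence. Hence $\cD(E_k)\to0$. By \eqref{NAB} and Lemma \ref{local},
$$\liminf_{k\to\infty}\frac{\cN(E_k)}{\cD(E_k)}\geq\min\{2n,\lambda_1(\omega)\}>n,$$
a contradiction.
\end{proof}

\begin{proposition}\label{strict}
If $\omega\subset\SNp$ and sectors minimize in $\Sw$, then $\mu(\Phi_t(\omega))>n$ for every $t>0$.
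\end{proposition}
\begin{proof}
Let $\omega_t=\Phi_t(\omega)$. By \eqref{vol} and the second inequality in \eqref{per}, every $F\subset\Sigma_{\omega_t}$ satisfies
$$c_{\omega_t}|F|^{n/N}\leq\int_{\de^*F}\sqrt{1-(1-\kappa_t^2)|\nu_\theta|^2}\leq P_{\omega_t}(F)-\frac{1-\kappa_t^2}2\,\cB(F).$$
So sectors minimize in $\Sigma_{\omega_t}$, and by Lemma \ref{radial} minimizing sequences converge to the sector. Since the Jacobian of $\Phi_t$ is constant, Proposition \ref{mu} gives $\lambda_1(\omega_t)\geq\kappa_t^{-2}\lambda_1(\omega)\geq\kappa_t^{-2}n>n$. We can now apply Proposition \ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that each condition is equivalent to $\mu(\omega)>n$. If $\mu(\omega)>n$, then (i) and (iii) hold by Proposition \ref{mu}.

Assume (iii). Apply it to the sets in \eqref{lin}, dilated so as to have volume $V_\omega$. This gives $\int_\omega(|\nabla\phi|^2-n\phi^2)\geq2\gamma\|\phi\|_{L^1}^2$. By density the inequality holds for a first eigenfunction, so $\lambda_1(\omega)>n$. If $c_\infty(\omega)\leq c_\omega$, dilating the sets in the definition of $c_\infty(\omega)$ produces a minimizing sequence of volume $V_\omega$ disjoint from $S_{\omega,1}$. This contradicts (iii). Thus (iii) implies (ii).

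Assume (ii). Since $\Sw$ is isoperimetric, Lemma \ref{cc}(a) shows that minimizing sequences converge to the sector. Hence $\mu(\omega)>n$ by Proposition \ref{gap}.

Next, by Theorem \ref{half} we may rotate so that $\overline\omega\subset\SNp$. Then $\Phi_{-t}(\omega)\subset\SNp$ for small $t>0$. If sectors minimize in the cone over $\Phi_{-t}(\omega)$ for one such $t$, then $\mu(\omega)>n$ by Proposition \ref{strict}. This proves that (i) implies $\mu(\omega)>n$, and also the assertion about the flow.

Finally, $\overline\omega\subset\SNp$ gives $c_\omega<c_{\SNp}$. So the last claim follows from Lemma \ref{cc}(b).
\end{proof}

\begin{remark}
The size of the admissible perturbations is explicit in terms of $\mu$. Every set which is $L$-close to $\omega$, with $L^{2N}<\mu(\omega)/(N-1)$, spans an isoperimetric cone.
\end{remark}

\begin{proof}[Proof of Theorem \ref{flow}]
The set of $t\geq0$ with $\mu(\Phi_t(\omega))\geq n$ is closed by Proposition \ref{mu}(c). If it contains $t$, then $\mu(\Phi_{t'}(\omega))>n$ for all $t'>t$, by Proposition \ref{strict}. So it is enough to show that this set is not empty, and to let $T$ be its minimum.

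Suppose that it is empty. By \eqref{vol} and \eqref{per} there are numbers $L_k\to\infty$ and sets $E_k\subset\Sw$ with $|E_k|=V_\omega$ such that
$$\int_{\de^*E_k}\sqrt{\nu_r^2+L_k^2|\nu_\theta|^2}<|\omega|.$$
For $L\geq1$ we have $\sqrt{\nu_r^2+L^2|\nu_\theta|^2}-|\nu_r|\geq\frac L2|\nu_\theta|^2$. Subtracting $\int_{\de^*E_k}\nu_r$ and using \eqref{ND}, we get
$$\cN(E_k)<n\cD(E_k),\qquad 2\cA(E_k)+\frac{L_k}2\cB(E_k)<n\cD(E_k).$$
In particular $\cB(E_k)\to0$, so $\cD(E_k)\to0$ by Lemma \ref{radial}. Now Lemma \ref{local} yields $\cD(E_k)\leq(\frac12+o(1))\cD(E_k)$, which is impossible.

For the last assertion, suppose that sectors minimize in $\Sw$. By Theorem \ref{half} we may assume $\omega\subset\SNp$, and then $T=0$. The converse follows from Theorem \ref{main} and Proposition \ref{mu}, since $\mu>n$ for stable cones.
\end{proof}

\section{Borderline cones}\label{sec4}

In a cone close to a half-space, minimizers are close to half-balls, and we have to find the position of the center. For $z=(z_1,z'')\in\R^n$ let $B'(z)$ be the unit ball of $\R^n$ centered at $z$, and let $B^+(z)=B_1((z,0))\cap\R^N_+$. For a Lipschitz function $h$ on $\R^n$, positively homogeneous of degree one, we put
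\begin{equation}\label{G}
G_h(z)=\int_{B'(z)}\langle x'-z,\nabla h(x')\rangle\,{\rm d}x'=\int_{\de B'(z)}h-n\int_{B'(z)}h,\qquad g_h=G_h(0)-G_h.
\end{equation}
We abbreviate $G_s=G_{h_s}$ and $g_s=g_{h_s}$.

\begin{lemma}\label{explicit}
We have $G_{s_*}(0)>0$, and $g_{s_*}(z)>0$ for all $z\neq0$. The Hessian $D^2g_s(0)$ is diagonal, and at $z=0$, $s=s_*$,
$$\de_1^2g_s=0,\qquad\de_s\de_1^2g_s<0,\qquad\de_1^4g_s>0,\qquad D^2_{z''}g_s>0.$$
\end{lemma}
\begin{proof}
Let $\E$ denote the average over $\xi\in S^{n-1}$. Recall that $\E\xi_1^2=\frac1n$, $\E\xi_1^4=\frac3{n(n+2)}$ and $\E|\xi_1|^3=\frac2N\E|\xi_1|$. For a unit vector $v$, the average of $\xi_1^2$ over $\{\langle\xi,v\rangle=\tau\}$ is
\begin{equation}\label{cond}
v_1^2\tau^2+(1-v_1^2)\frac{1-\tau^2}{n-1}.
\end{equation}
It follows that
$$h_s(x')=\frac{\E\big(|\langle x',\xi\rangle|\,m_s(\xi)\big)}{\E|\xi_1|},\qquad\mbox{where }m_s(\xi)=1+s-Ns\,\xi_1^2.$$
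For $h=|\langle\cdot,\xi\rangle|$, integration over the hyperplanes orthogonal to $\xi$ shows that $G_h(z)$ is a positive dimensional multiple of $(1-\langle z,\xi\rangle^2)_+^{N/2}$. Hence, for some $C_N>0$,
$$G_s(0)=C_N\E m_s,\qquad g_s(z)=C_N\E\big(q(\langle z,\xi\rangle)m_s\big),\qquad q(t)=1-(1-t^2)_+^{N/2}.$$
We compute
$$\E m_s=1-\frac sn,\qquad\E(\xi_1^2m_s)=\frac{n+2-(2n+1)s}{n(n+2)}.$$
The second quantity vanishes at $s_*$, and $m:=m_{s_*}$ is a positive multiple of $\frac3{n+2}-\xi_1^2$. Therefore $\E(\xi_1^4m)=\E\big((\xi_1^2-\frac3{n+2})\xi_1^2m\big)<0$, and $\E(\xi_i^2m)=\E m/(n-1)>0$ for $i\geq2$. Since $q(t)=\frac N2t^2-\frac{N(N-2)}8t^4+O(t^6)$, the assertions on the derivatives follow.

By \eqref{cond}, on the sphere $|z|=t>0$ the function $g_{s_*}$ is affine in $z_1^2$. So it suffices to prove positivity at $te_1$ and $te_2$. The function $y\mapsto q(t\sqrt y)$ is concave, strictly so near $0$, and vanishes at $0$. Hence $f(y)=q(t\sqrt y)/y$ is strictly decreasing, and
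$$g_{s_*}(te_1)=C_N\E\Big(\big(f(\xi_1^2)-f(\tfrac3{n+2})\big)\,\xi_1^2\,m\Big)>0.$$
By \eqref{cond}, the average of $m$ over $\{\xi_2=\tau\}$ increases with $\tau^2$, and $q(t\tau)$ is nondecreasing in $\tau^2$. Chebyshev's integral inequality gives $g_{s_*}(te_2)\geq C_N\,\E q(t\xi_2)\,\E m>0$.
\end{proof}

We next show that minimizers stay near the half-ball centered at the vertex. We use the following consequence of the $\e$-regularity theorems, namely \cite[Theorems 26.3 and 26.6]{Ma} in the interior and \cite[Theorem 3.1]{DPM} at the boundary, after flattening it. It is used in the same way in \cite[Section 3]{BF}.

\emph{Let $\omega_k\to\SNp$ smoothly. Let $E_k\subset\Sigma_{\omega_k}$ converge to $B^+(0)$ in $L^1$ and satisfy
\begin{equation}\label{almost}
P_{\omega_k}(E_k)\leq P_{\omega_k}(F)+C|E_k\Delta F|\qquad\mbox{for all }F\subset\Sigma_{\omega_k},
\end{equation}
with $C$ independent of $k$. Then, for large $k$, the closure of $\de^*E_k$ in $\{\frac12<|x|<2\}$ is a $C^1$ hypersurface with boundary on $\de\Sigma_{\omega_k}$, and $\nu-x/|x|\to0$ uniformly on it.}

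\begin{lemma}\label{loc}
Let $\e_k\to0^+$, $s_k\to s_*$ and $\omega_k=\omega_{\e_k,s_k}$. Let $E_k$ minimize $P_{\omega_k}$ with volume $|B^+(0)|$. Then, for large $k$, $E_k=\{r<e^{u_k(\theta)}\}$ with $\|u_k\|_{C^1(\overline{\omega}_k)}\to0$.
\end{lemma}
\begin{proof}
\noindent{\it Step I: convergence in $L^1$.} The shear $T_k(x)=(x',x_N+\e_kh_{s_k}(x'))$ preserves volume and maps $\R^N_+$ onto $\Sigma_{\omega_k}$. It is smooth outside the $x_N$-axis, which has zero $n$-dimensional measure. Write $P_+$ for the perimeter relative to $\R^N_+$, and $\nu=(\nu',\nu_N)$. For $F\subset\R^N_+$,
$$P_{\omega_k}(T_kF)=\int_{\de^*F}\big|(\nu'-\e_k\nu_N\nabla h_{s_k},\,\nu_N)\big|=(1+O(\e_k^2))P_+(F)-\e_kQ_k(F),$$
where $Q_k(F)=\int_{\de^*F}\nu_N\langle\nu',\nabla h_{s_k}\rangle$. Note that $Q_k(B^+(z))=G_{s_k}(z)$.

Let $F_k=T_k^{-1}E_k$. We compare $E_k$ with $T_kB^+(0)$ and use $P_+(F_k)\geq P_+(B^+(0))$. This gives
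\begin{equation}\label{Q}
P_+(F_k)\to P_+(B^+(0)),\qquad\liminf_{k\to\infty} Q_k(F_k)\geq G_{s_*}(0).
\end{equation}
Minimizing sequences in a half-space converge to a half-ball up to horizontal translations (see \cite[Theorem 1.2]{FI}). So $F_k-(z_k,0)\to B^+(0)$ in $L^1$ for suitable $z_k$.

We pass to the limit in $Q_k$ by Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. The integrands are bounded, and their discontinuities are negligible for the limit measure. If $z_k\to z$ along a subsequence, then $Q_k(F_k)\to G_{s_*}(z)$. If $|z_k|\to\infty$, then along a subsequence $\nabla h_{s_k}(\cdot+z_k)$ tends locally uniformly to a constant vector, and $Q_k(F_k)\to0$. By \eqref{Q} and Lemma \ref{explicit}, $z_k\to0$. Hence $E_k\to B^+(0)$ in $L^1$.

\smallskip
\noindent{\it Step II: convergence in $C^1$.} We have $P_{\omega_k}(F)\geq\Lambda_k|F|^{n/N}$ for all $F$, with equality for $E_k$, where $\Lambda_k\to c_{\SNp}$. This implies \eqref{almost}. Let $w(r)=|E_k\smallsetminus B_r|$. Testing \eqref{almost} with $E_k\cap B_r$, we get for a.e. $r$
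$$\Lambda_kw^{n/N}\leq P_{\omega_k}(E_k\smallsetminus B_r)\leq2|w'|+Cw.$$
Since $w(1)\to0$, the last term can be absorbed for $r\geq1$, and integration gives $E_k\subset B_{1+o(1)}$. The same argument, with $w(r)=|S_{\omega_k,r}\smallsetminus E_k|$ and the competitor $E_k\cup S_{\omega_k,r}$, gives $S_{\omega_k,1-o(1)}\subset E_k$. By the regularity result above, every ray crosses the relative boundary of $E_k$ transversally and outwards, hence exactly once. The lemma follows.
\end{proof}

We now carry out the finite-dimensional reduction. To cover part (c) as well, we fix $\tau\in\R$ and put
$$\tilde h_s=h_s+\tau\ell,\qquad\ell(x')=\frac{x_1^3}{|x'|^2}.$$
For $p=(\e,s)$ near $(0,s_*)$, with $\e$ of either sign, let $\omega_p=\SN\cap\{x_N>\e\tilde h_s\}$. Let $K=\overline{\SNp}$, and let $\chi$ be a smooth function vanishing near $0$ with $\chi(1)=1$. Normalizing the vector $(\theta',\theta_N+\e\chi(|\theta'|)\tilde h_s(\theta'))$ defines a diffeomorphism $\Theta_p:K\to\overline\omega_p$. It depends smoothly on $p$ and is the identity for $\e=0$.

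For $u\in C^1(K)$ consider the set $E=\{r\Theta_p(\theta):\theta\in\SNp,\ r<e^{u(\theta)}\}$, and define
$$J_p(u)=\log\frac{P_{\omega_p}(E)}{c_{\omega_p}|E|^{n/N}}=\log\int_Ke^{nu}\sqrt{1+|\nabla u|_p^2}\,{\rm d}\sigma_p-\frac nN\log\int_Ke^{Nu}\,{\rm d}\sigma_p.$$
Here $|\cdot|_p$ is the metric pulled back by $\Theta_p$, and $\sigma_p$ is its volume measure normalized to have mass one. The functional does not change when a constant is added to $u$. Moreover $J_p(0)=0$, $DJ_p(0)=0$, and
\begin{equation}\label{hess}
D^2J_p(0)[\phi,\phi]=\int_K|\nabla\phi|_p^2\,{\rm d}\sigma_p-n\int_K\Big(\phi-\int_K\phi\,{\rm d}\sigma_p\Big)^2{\rm d}\sigma_p.
\end{equation}

\begin{lemma}\label{LS}
Let $0<\alpha<1$. For $(z,p)$ near $(0,0,s_*)$ there are functions $u_{z,p}\in C^{2,\alpha}(K)$, with zero mean and depending smoothly on $(z,p)$, such that $u_{0,p}=0$, the map $z\mapsto u_{z,p}$ is injective, and the following hold.
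\begin{itemize}
\item[(a)] To every $u$ with zero mean and small $C^1$ norm there corresponds $z$, with $|z|\leq C\|u\|_{L^2}$, such that $J_p(u)\geq J_p(u_{z,p})+c\|u-u_{z,p}\|_{H^1}^2$. The constants $c,C>0$ and the required smallness do not depend on $p$.
\item[(b)] $J_p(u_{z,p})=\e\psi(z,p)$, where $\psi$ is smooth and $\psi(z,0,s)=g_{\tilde h_s}(z)/|K|$.
\item[(c)] If $\tau=0$, then $\psi$ is even in each $z_i$.
\end{itemize}
\end{lemma}
\begin{proof}
The first two Neumann eigenvalues of $K$ are $0$ and $n$, with eigenfunctions $1$ and $\theta_1,\ldots,\theta_n$. The next one is $2N$. Let $W\subset C^1(K)$ be the $L^2$-orthogonal complement of these eigenfunctions. By \eqref{hess} and continuity,
\begin{equation}\label{coerc}
D^2J_p(u)[w,w]\geq2c\|w\|_{H^1}^2\qquad\mbox{for all }w\in W,
\end{equation}
provided that $|\e|$ and $\|u\|_{C^1}$ are small.

For $u\in C^{2,\alpha}(K)$ write $DJ_p(u)[\phi]=\int_K\mathcal E_p(u)\phi+\int_{\de K}\mathcal F_p(u)\phi$. Given a small $y\in\R^n$, we look for $w\in W\cap C^{2,\alpha}$ and $(\beta_0,\beta')\in\R\times\R^n$ such that $U=\langle y,\theta'\rangle+w$ solves
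$$\mathcal E_p(U)=\beta_0+\langle\beta',\theta'\rangle\ \mbox{ in }K,\qquad\mathcal F_p(U)=0\ \mbox{ on }\de K.$$
At $\e=0$ and $U=0$, the linearization of $(\mathcal E_p,\mathcal F_p)$ on $W$ is $|K|^{-1}(-\Delta-n,\de_\nu)$. By Schauder theory and the Fredholm alternative, the linearization of the system in $(w,\beta_0,\beta')$ is an isomorphism onto $C^{0,\alpha}(K)\times C^{1,\alpha}(\de K)$. The implicit function theorem gives a locally unique smooth family $U(y,p)$. It satisfies $U(0,p)=0$, and $DJ_p(U(y,p))$ vanishes on $W$.

The ball $B_1((z,0))$ has radial function $e^{u^z}$, where
$$u^z(\theta)=\log\Big(\langle z,\theta'\rangle+\sqrt{1-|z|^2+\langle z,\theta'\rangle^2}\Big)=\langle z,\theta'\rangle+O(|z|^2).$$
Let $\langle y(z),\theta'\rangle$ be the $L^2(K)$ projection of $u^z$ onto the span of $\theta_1,\dots,\theta_n$. Then $z\mapsto y(z)$ is a local diffeomorphism, and we set $u_{z,p}=U(y(z),p)$. Given $u$ as in (a), choose $z$ so that $u-u_{z,p}\in W$. Then (a) follows from \eqref{coerc} and Taylor's formula.

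For $\e=0$ the function $u^z$ minimizes $J_p$, with value $0$. By uniqueness, $u_{z,p}$ then differs from $u^z$ by a constant. So $J_p(u_{z,p})=\e\psi(z,p)$ with $\psi$ smooth. Since $u^z$ is a critical point for $\e=0$, the derivative in $\e$ can be computed along any smooth family starting from $u^z$. We choose $u^z\circ\Theta_p$, which describes $B_1((z,0))\cap\Sigma_{\omega_p}$. The relative perimeter and the volume of this set are
$$|K|-\e\int_{\de B'(z)}\tilde h_s+O(\e^2)\qquad\mbox{and}\qquad\frac{|K|}N-\e\int_{B'(z)}\tilde h_s+O(\e^2).$$
By \eqref{G}, the logarithm of its isoperimetric quotient has derivative $-G_{\tilde h_s}(z)/|K|$ at $\e=0$. The case $z=0$ gives the derivative of $\log c_{\omega_p}$, and (b) follows by subtraction.

If $\tau=0$, the whole construction commutes with the reflections $x_i\mapsto-x_i$, $i\leq n$. This gives (c).
\end{proof}

Note that $\psi$ and $D_z\psi$ vanish at $z=0$. For $\e>0$, \eqref{hess} and Lemma \ref{LS} give
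\begin{equation}\label{sign}
D_z^2\psi(0,p)>0\ \Rightarrow\ \lambda_1(\omega_p)>n,\qquad\de_1^2\psi(0,p)<0\ \Rightarrow\ \lambda_1(\omega_p)<n.
\end{equation}
Indeed, in the first case Lemma \ref{LS}(a) yields $J_p(u)\geq c_p\|u\|_{H^1}^2$, with $c_p>0$, for all $C^1$-small $u$ with zero mean. In the second case \eqref{hess} is negative for $\phi=\de_{z_1}u_{z,p}|_{z=0}$.

\begin{proof}[Proof of Theorem \ref{example}]
We first take $\tau=0$. By Lemmas \ref{explicit} and \ref{LS} there is a box $Z=\{|z_1|\leq\rho,\ |z''|\leq\rho\}$ such that, for $z\in Z$ and $p$ near $(0,s_*)$,
$$D^2_{z''}\psi>0,\qquad\de_1^4\psi>0,\qquad\de_s\de_1^2\psi<0.$$
Since $\de_1^2\psi(0,0,s_*)=0$, the equation $\de_1^2\psi(0,\e,s)=0$ defines a smooth function $s(\e)$ with $s(0)=s_*$. Moreover $\de_1^2\psi(0,\e,s)$ has the sign of $s(\e)-s$.

As $\psi$ is even and strictly convex in $z''$, its minimum points in $Z$ have $z''=0$. The function $\de_1\psi(\cdot,0,p)$ is odd and has positive third derivative. So it vanishes at $0$ and is strictly convex on $[0,\rho]$. If $s\leq s(\e)$, it is positive on $(0,\rho]$, and $z=0$ is the only minimum point of $\psi$. If $s>s(\e)$, then $\psi$ has exactly two minimum points $\pm te_1$ in $Z$, with $t>0$, and its minimum is negative.

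Let $\e>0$. Since $\overline\omega_p\subset\SNp$, minimizers of the relative perimeter exist by Lemma \ref{cc}. By Lemma \ref{loc}, if $p$ is close enough to $(0,s_*)$, each of them is described, up to a dilation, by a function $u$ to which Lemma \ref{LS}(a) applies with $z\in Z$. Then
$$J_p(u)\leq\e\min_Z\psi\leq\e\psi(z,p)\leq J_p(u)-c\|u-u_{z,p}\|_{H^1}^2.$$
Hence, up to dilations, the minimizers are exactly the sets described by $u_{z,p}$, where $z$ is a minimum point of $\psi$ in $Z$.

For $s\leq s(\e)$ the cone is therefore isoperimetric. For $s>s(\e)$ there are exactly two minimizers for each volume, and they are not sectors. They are bounded by $C^{2,\alpha}$ polar graphs which are critical for the perimeter under the volume constraint. So these graphs have constant mean curvature and meet the cone orthogonally, and they are smooth by elliptic regularity. By \eqref{sign}, $\lambda_1(\omega_p)<n$ for $s>s(\e)$. At $s=s(\e)$ the cone is isoperimetric but not stable, so $\lambda_1(\omega_p)=n$ by Theorem \ref{main} and Proposition \ref{mu}. This proves (a) and (b).

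For (c) we take $\tau=(1-s_*)/2$, so that $\tilde h_s>0$ outside the origin for $s\leq s_*$. The function $G_\ell$ is odd, and its gradient vanishes at $0$ because $D_z\psi(0,p)=0$ for every $\tau$. On $S^{n-1}$ we have $\de_1^2\ell=6\xi_1-14\xi_1^3+8\xi_1^5$. Since $\de_1^2\ell$ is homogeneous of degree $-1$, we also have $\E(\de_1^3\ell)=(n-2)\E(\xi_1\de_1^2\ell)$. Using \eqref{G} and $\E\xi_1^6=\frac{15}{n(n+2)(n+4)}$, we obtain
$$\frac{\de_1^3G_\ell(0)}{|S^{n-1}|}=\E\big(\de_1^3\ell-n\xi_1\de_1^2\ell\big)=-2\,\E\big(\xi_1\de_1^2\ell\big)=-\frac{12(n-1)}{(n+2)(n+4)}\neq0.$$
As $g_{s_*}(te_1)=O(t^4)$, there is a small $t\neq0$ for which
$$g_{\tilde h_{s_*}}(te_1)=g_{s_*}(te_1)-\tau G_\ell(te_1)<0.$$
Fix $s<s_*$ so close to $s_*$ that $g_{\tilde h_s}(te_1)<0$ and $D^2g_{\tilde h_s}(0)=D^2g_s(0)>0$. This is possible by Lemma \ref{explicit}. For all small $\e>0$ we then have $\psi(te_1,p)<0$ and $D_z^2\psi(0,p)>0$. So sectors do not minimize in $\Sigma_{\omega_p}$, while $\lambda_1(\omega_p)>n$ by \eqref{sign}.
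\end{proof}

\begin{remark}
The Saint-Venant principle of \cite[Section 4]{PT} states that in an isoperimetric cone the sector is the only minimizer of the torsional energy among sector-like domains of given volume. By \cite{IPW}, the sector is not a minimizer when $\lambda_1(\omega)<N-1$. Hence, for the cones in Theorem \ref{example}(a)--(b), the principle holds exactly when $s\leq s(\e)$. The class of cones satisfying it is therefore not open either.
\end{remark}

\end{document}
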